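\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\TI}{\textsc{Tournament-Inversion}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}[conjecture]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The complexity of inverting tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent To \emph{invert} a set of vertices in a tournament $T$ is to reverse every edge inside it, and the \emph{inversion number} $\inv(T)$ is the least number of inversions that make $T$ transitive. Alon, Powierski, Savery, Scott, and Wilmer showed how to decide whether an $n$-vertex tournament has $\inv(T)\leq k$ in time $2^{2^{O(k)}}n^2$. We improve this to $2^{O(k\log k)}+O(n^2)$, proving their conjecture that the dependence on $k$ can be made singly exponential. We also show that our bound is optimal: under the Exponential Time Hypothesis, the problem cannot be solved in time $2^{o(k\log k)}n^{O(1)}$ or in time $2^{o(n\log n)}$. The same reduction proves that the problem is NP-complete, as conjectured by Bang-Jensen, da Silva, and Havet. Finally, we answer a question of the latter authors up to a constant factor by showing that the largest $k$-inversion-critical tournaments have $\Theta(k^2)$ vertices.
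\end{abstract}

\section{Introduction}\label{sec:intro}

Let $T$ be a tournament and let $X\subseteq V(T)$. \emph{Inverting} $X$ means reversing all edges of the subtournament $T[X]$. Sets $X_1,\dots,X_k$ form a \emph{decycling family} of $T$ if inverting them one after another leaves a transitive tournament. The smallest size of such a family is the \emph{inversion number} $\inv(T)$, and $T$ is \emph{$k$-invertible} if $\inv(T)\leq k$.

The basic theory of this parameter is due to Belkhechine, Bouaziz, Boudabbous, and Pouzet~\cite{BBBP}, and its algorithmic aspects were taken up by Bang-Jensen, da Silva, and Havet~\cite{BSH}. Much of the later work concerns extremal questions and the inversion number of dijoins~\cite{APSSW,Aubian,BC,BJMO,Mao}. Our starting point is the algorithm of Alon, Powierski, Savery, Scott, and Wilmer~\cite{APSSW} for recognising $k$-invertible tournaments. We determine the optimal running time for this task, assuming the Exponential Time Hypothesis, and the order of magnitude of the largest minimal obstructions.

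\subsection{Computational complexity}

We study the problem \TI:
\begin{center}
\fbox{\begin{tabular}{l}
\textsc{Input}: an $n$-vertex tournament $T$ and an integer $k\geq 0$.\\
\textsc{Problem}: is $T$ $k$-invertible?
\end{tabular}}
\end{center}
Polynomial algorithms for $k=1$ and $k=2$ were given in~\cite{BSH}. It was then proved in~\cite{APSSW} that time $f(k)n^2$ suffices, with $f$ doubly exponential. Antony, Chandran, Jacob, and Sandeep~\cite{ACJS} recently extended that algorithm to a weight-restricted problem and to orientations of block graphs, again with a doubly exponential dependence on $k$. To our knowledge no better bound has been obtained, and the following two conjectures have remained open.

\begin{conjecture}[\cite{APSSW}]\label{conj:single}
For some constants $c_1$ and $c_2$, \TI{} has an algorithm with running time $O(2^{k^{c_1}}n^{c_2})$.
\end{conjecture}

\begin{conjecture}[\cite{BSH}]\label{conj:NP}
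\TI{} is NP-complete.
\end{conjecture}

Our first result is a strong form of Conjecture~\ref{conj:single}. All implied constants in this paper are absolute, and running times refer to the usual word RAM.

\begin{theorem}\label{thm:alg}
\TI{} can be solved in time $2^{O(k\log k)}+O(n^2)$. When $T$ is $k$-invertible, the algorithm also returns a decycling family of size at most $k$.
\end{theorem}

The term $n^2$ is needed to read the input~\cite{APSSW}. We show that the other term cannot be improved either. Recall that the \emph{Exponential Time Hypothesis} (ETH) asserts that, for some $c>0$, 3-SAT on $\nu$ variables cannot be solved in time $O(2^{c\nu})$; see~\cite{IPZ}.

\begin{theorem}\label{thm:hard}
\TI{} is NP-complete. Moreover, unless ETH fails, it cannot be solved in time $2^{o(n\log n)}$, nor in time $2^{o(k\log k)}n^{O(1)}$.
\end{theorem}

Thus Conjecture~\ref{conj:NP} is true. Conjecture~\ref{conj:single} holds with $c_2=2$ for every $c_1>1$, and under ETH it holds for no $c_1\leq 1$. Theorem~\ref{thm:hard} also shows that, for large $k$, trying every ordering of the vertices is optimal up to the constant in the exponent.

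\subsection{Critical tournaments}

A tournament with inversion number $k$ is \emph{$k$-inversion-critical} if deleting any vertex lowers its inversion number. There are finitely many such tournaments for each $k$~\cite{BBBP}, so we may define $m_k$ to be their maximum order. Bang-Jensen, da Silva, and Havet~\cite{BSH} asked for the value of $m_k$, and the question is repeated in~\cite{APSSW}. It is known that $m_1=3$ and $m_2=6$ (see~\cite{APSSW}), but we are not aware of any previous explicit upper bound for $k\geq 3$. We show that $m_k$ grows quadratically.

\begin{theorem}\label{thm:critical}
For all $k\geq 1$ we have $\frac12\lfloor k/2\rfloor^2\leq m_k\leq 8k^2$.
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{sec:prelims} recalls how inversions are described by matrices over $\F_2$, and shows that two vertex orders with matrices of low rank differ in only a few places. This fact is used in all three proofs. In Section~\ref{sec:alg} it lets us compress an instance to $O(k^2)$ vertices, which gives Theorem~\ref{thm:alg}. In Section~\ref{sec:critical} we use it to construct tournaments whose inversion number we can control exactly, and we prove Theorem~\ref{thm:critical}. The same construction is the last step in the proof of Theorem~\ref{thm:hard}, which occupies Section~\ref{sec:hard}. We end with some questions in Section~\ref{sec:conclusion}.

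\section{Notation and preliminaries}\label{sec:prelims}

Logarithms are to base $2$ and all linear algebra is over $\F_2$. The standard basis vectors of $\F_2^V$ are denoted by $e_v$. For $S\subseteq V$ we identify $\F_2^S$ with the space of vectors supported on $S$. If $M$ is a symmetric $V\times V$ matrix and $K$ is a subspace of $\F_2^V$, then $M|_K$ is the restriction to $K$ of the bilinear form $(x,y)\mapsto x\tr My$.

\begin{definition}
A \emph{signed order} $\pi$ of a set $V$ is a linear order $<_\pi$ on $V$ together with a \emph{sign} in $\F_2$ for each element. If $T$ is a tournament on $V$, then $M_\pi=M_\pi(T)$ is the symmetric $V\times V$ matrix with the signs on its diagonal in which, for $u<_\pi v$, we have $M_\pi(u,v)=1$ exactly when the edge between $u$ and $v$ is directed from $v$ to $u$. A \emph{$k$-representation} of a symmetric matrix $M$ is a family of vectors $x_v\in\F_2^k$ with $x_u\cdot x_v=M(u,v)$ for all $u,v\in V$, including $u=v$.
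\end{definition}

Given vectors $x_v\in\F_2^k$, invert the $k$ sets $\{v:x_v(i)=1\}$. The edge between $u$ and $v$ ends up reversed precisely when $x_u\cdot x_v=1$. As the signs may be chosen freely, we obtain the following standard description of invertibility (compare~\cite{APSSW,BJMO}).

\begin{observation}\label{obs:rep}
A tournament is $k$-invertible if and only if $M_\pi$ has a $k$-representation for some signed order $\pi$.
\end{observation}

Representations are governed by the next result, whose consequences for inversion numbers were developed by Behague, Johnston, Morrison, and Ogden~\cite{BJMO}.

\begin{theorem}[Lempel~\cite{Lempel}]\label{thm:lempel}
The least $k$ for which a symmetric matrix $M$ has a $k$-representation is $\rk M$, unless $M$ is non-zero and has zero diagonal, in which case it is $\rk M+1$. A representation with this value of $k$ can be found in polynomial time.
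\end{theorem}

For two signed orders $\sigma$ and $\pi$ of $V$, put $N_{\sigma\pi}=M_\sigma+M_\pi$. This matrix does not depend on the tournament. Its off-diagonal entries record which pairs are ordered differently by $\sigma$ and $\pi$, and its diagonal records which signs differ.

Suppose that $\sigma$ lists $V$ as $v_1,\dots,v_n$. We call the pair $v_iv_{i+1}$ the $i$th \emph{gap} of $\sigma$. To \emph{flip} an interval of $\sigma$ is to reverse its order and change all its signs. A gap is \emph{intact} in $\pi$ if its two vertices form an interval of $\pi$ which is either the same as in $\sigma$, including signs, or flipped. Otherwise it is \emph{broken}. Note that $\pi$ is obtained by cutting $\sigma$ at the broken gaps, permuting the pieces, and flipping some of them. Note also that
\begin{equation}\label{eq:intact}
N_{\sigma\pi}(e_{v_i}+e_{v_{i+1}})=0\quad\text{whenever the $i$th gap is intact.}
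\end{equation}

The following lemma comes from the known relation between binary nullity and cycle counting, due to Cohn and Lempel~\cite{CL} and extended by Traldi~\cite{Traldi}, applied to the breakpoint graph of Bafna and Pevzner~\cite{BP} (see also~\cite{Brijder}). We give a direct proof.

\begin{lemma}\label{lem:break}
At most $2\rk N_{\sigma\pi}$ gaps of $\sigma$ are broken in $\pi$.
\end{lemma}

\begin{proof}
Write $N=N_{\sigma\pi}$. Take two nodes $v^-$ and $v^+$ for each $v\in V$, and two further nodes $0$ and $\infty$. We say that $\sigma$ enters $v$ at $v^-$ and leaves it at $v^+$. The order $\pi$ does the same if $N(v,v)=0$, and the opposite if $N(v,v)=1$. Each order defines a perfect matching on the nodes: join $0$ to the entry of the first vertex, the exit of each vertex to the entry of the next, and the exit of the last vertex to $\infty$. Call these matchings $P_\sigma$ and $P_\pi$. The $i$th gap is intact exactly when $v_i^+v_{i+1}^-\in P_\pi$.

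For $z\in\ker N$, define a function $f_z$ on the nodes by
\[
f_z(0)=0,\qquad f_z(v^-)=\sum_{w<_\sigma v}z(w),\qquad f_z(v^+)=f_z(v^-)+z(v),\qquad f_z(\infty)=\sum_w z(w).
\]
This function is constant on each edge of $P_\sigma$. The equation $(Nz)(v)=0$ reads
\[
\sum_{w<_\pi v}z(w)=f_z(v^-)+N(v,v)z(v),
\]
and the right-hand side is the value of $f_z$ at the node where $\pi$ enters $v$. Hence $f_z$ is constant on each edge of $P_\pi$ too. The map $z\mapsto f_z$ is linear and injective, so $\dim\ker N\leq c-1$, where $c$ is the number of components of $P_\sigma\cup P_\pi$.

Let $\beta=|P_\sigma\setminus P_\pi|$, which is at least the number of broken gaps. Every component is a common edge or contains at least two edges of $P_\sigma\setminus P_\pi$. Thus $c\leq n+1-\beta/2$, and so $\rk N\geq\beta/2$.
\end{proof}

\section{An algorithm for \TI}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. As in~\cite{APSSW} we use iterative compression, so the main task is to decide $k$-invertibility when a slightly larger decycling family is already known. We will use that family to find a small subtournament which determines the answer.

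Let $T$ be a tournament with a signed order $\sigma$ listing its vertices as $v_1,\dots,v_n$, and let $(x_v)$ be an $r$-representation of $M_\sigma$. Fix $k\geq 0$ and put
\[
\beta=2(r+k)\qquad\text{and}\qquad g_i=x_{v_i}+x_{v_{i+1}}\quad(1\leq i<n).
\]
For $j=0,\dots,\beta$ in turn, choose a maximal set $B_j\subseteq[n-1]\setminus(B_0\cup\dots\cup B_{j-1})$ such that the vectors $g_i$ with $i\in B_j$ are linearly independent. (Removing bases one after another is the idea behind the sparse connectivity certificates of Nagamochi and Ibaraki~\cite{NI}.) Let $B=B_0\cup\dots\cup B_\beta$. We call
\[
S=\{v_1\}\cup\{v_i,v_{i+1}:i\in B\}
\]
a \emph{core} of $T$. It has at most $2r(\beta+1)+1$ vertices.

\begin{lemma}\label{lem:core}
The tournament $T$ is $k$-invertible if and only if $T[S]$ is $k$-invertible.
\end{lemma}

\begin{proof}
One direction is clear. For the other, let $\pi'$ be a signed order of $S$ and let $(y_s)_{s\in S}$ be a $k$-representation of $M_{\pi'}(T[S])$. Write $\sigma'$ for the restriction of $\sigma$ to $S$, and let $N'=N_{\sigma'\pi'}$. Since $\rk N'\leq r+k$, Lemma~\ref{lem:break} shows that at most $\beta$ gaps of $\sigma'$ are broken in $\pi'$. All gaps of $\sigma$ with index in $B$ are gaps of $\sigma'$, so there is some $j$ for which every gap with index in $B_j$ is intact.

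For $v\in V(T)$, let $\ell(v)$ be the last vertex of $S$ with $\ell(v)\leq_\sigma v$. Form a signed order $\pi$ of $V(T)$ from $\pi'$ by replacing each $s\in S$ with the interval $\ell^{-1}(s)$ of $\sigma$, flipped if $N'(s,s)=1$. Then
\[
N_{\sigma\pi}(u,v)=N'(\ell(u),\ell(v))\quad\text{for all }u,v\in V(T).
\]
No gap between $\ell(v)$ and $v$ has its index in $B$. By the maximality of $B_j$, we can therefore write $x_v+x_{\ell(v)}=\sum_{i\in I(v)}g_i$ for some $I(v)\subseteq B_j$. Let
\[
z_v=e_{\ell(v)}+\sum_{i\in I(v)}(e_{v_i}+e_{v_{i+1}})\in\F_2^S.
\]
We have $\sum_s z_v(s)x_s=x_v$, and $N'z_v=N'e_{\ell(v)}$ by~\eqref{eq:intact}. It follows that
\[
z_u\tr M_{\pi'}z_v=z_u\tr M_{\sigma'}z_v+z_u\tr N'z_v=x_u\cdot x_v+N'(\ell(u),\ell(v))=M_\pi(u,v).
\]
Hence the vectors $y_v=\sum_s z_v(s)y_s$ form a $k$-representation of $M_\pi$, as required.
\end{proof}

For use below, note that the vectors in this proof are given by
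\begin{equation}\label{eq:extend}
y_v=y_{\ell(v)}+\varphi(x_v+x_{\ell(v)}),
\end{equation}
where $\varphi$ is the linear map defined by $\varphi(g_i)=y_{v_i}+y_{v_{i+1}}$ for $i\in B_j$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $k\geq1$. We add the vertices of $T$ one at a time, maintaining a signed order of the current subtournament and a $k$-representation of its matrix. If at some point none exists, then $T$ is not $k$-invertible. Otherwise, the final representation gives a decycling family. When a vertex $w$ is added, we do the following.
\begin{enumerate}
\item Place $w$ last, with sign $1$, and give it the vector $(0,\dots,0,1,0)\in\F_2^{k+2}$. Append $(1,1)$ to the vector of each out-neighbour of $w$, and $(0,0)$ to the other old vectors. This gives a signed order $\sigma$ and an $r$-representation of $M_\sigma$, with $r=k+2$.
\item Find a core $S$. Here $\beta=4k+4$ and $|S|=O(k^2)$.
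\item List all signed orders $\pi'$ of $S$ which break at most $\beta$ gaps of the restriction of $\sigma$ to $S$. Use Theorem~\ref{thm:lempel} to look for a $k$-representation of each $M_{\pi'}$. If there is none, report that $T$ is not $k$-invertible.
\item Otherwise, extend a successful order and its representation to the whole current subtournament, as in the proof of Lemma~\ref{lem:core}.
\end{enumerate}
By Lemma~\ref{lem:break}, step~3 considers every signed order of $S$ whose matrix has a $k$-representation, so the algorithm is correct. The number of orders considered is at most
\[
(|S|+1)^{\beta}\,(\beta+1)!\,2^{\beta+1}=2^{O(k\log k)},
\]
and each is handled in time polynomial in $k$.

We next show that the other steps take time $O(n)+2^{O(k)}$. They take time polynomial in $n$ and $k$, which suffices if $n\leq 2^k$. If $n>2^k$, then each vector fits in $O(1)$ words, and step~1 takes time $O(n)$. For step~2, make one pass through the gaps and retain, for each $g\in\F_2^r$, the first $\beta+1$ indices $i$ with $g_i=g$. Each $B_j$ uses at most one index with a given value of $g_i$, so the sets $B_j$ can be chosen greedily among the $2^{O(k)}$ retained indices. For step~4, tabulate $\varphi$ in time $2^{O(k)}$ and then use~\eqref{eq:extend} to compute each $y_v$ in constant time.

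The total time is thus $O(n^2)+n2^{O(k\log k)}$. The theorem follows from the inequality $na\leq n^2+a^2$.
\end{proof}

\section{Critical tournaments}\label{sec:critical}

In this section we prove Theorem~\ref{thm:critical}. The lower bound uses a construction which makes the inversion number depend only on the restriction of $M_\pi$ to a chosen subspace. For a tournament $T_0$ on $U$ and a subspace $K$ of $\F_2^U$, define
\[
\mu(T_0,K)=\min_{\pi}\rk\big(M_\pi(T_0)|_K\big),
\]
where $\pi$ ranges over the signed orders of $U$. Given $f_1,\dots,f_L\in\F_2^U$, let $T_0(f_1,\dots,f_L)$ be the following tournament. Add to $T_0$ a transitive tournament on new vertices $a_1,b_1,\dots,a_L,b_L$, in this order. Direct all remaining edges away from $U$, except that $b_i$ sends an edge to $u\in U$ whenever $f_i(u)=1$.

\begin{lemma}\label{lem:mask}
Let $T_0$ be a tournament on a set $U$ of size $m$. Let $K\subseteq\F_2^U$ be a subspace of codimension $d$ whose vectors all vanish at some fixed vertex $u_0$. Suppose that $f_1,\dots,f_L\in K^\perp$ span $K^\perp$ even after any $8m$ of them are deleted. Then $T=T_0(f_1,\dots,f_L)$ satisfies
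\[
\inv(T)=2d+\mu(T_0,K).
\]
\end{lemma}

\begin{proof}
For a symmetric $m\times m$ matrix $H$ and a matrix $F$ with $m$ columns, we have
\begin{equation}\label{eq:border}
\rk\begin{pmatrix}H&F\tr\\ F&0\end{pmatrix}=2\rk F+\rk(H|_{\ker F}).
\end{equation}
To see this, change bases so that $F$ is an identity block padded with zeros, and use the two identity blocks to clear the corresponding rows and columns of $H$.

Write $\mu=\mu(T_0,K)$ and take a signed order of $U$ attaining $\mu$. The sign of $u_0$ does not affect the form on $K$, so we may take it to be $1$. Append $a_1,b_1,\dots,a_L,b_L$ with sign $0$ to obtain a signed order $\sigma$ of $V(T)$. The matrix $M_\sigma$ has the shape in~\eqref{eq:border} with $\ker F=K$, and its diagonal is non-zero. Theorem~\ref{thm:lempel} gives $\inv(T)\leq\rk M_\sigma=2d+\mu\leq 2m$.

Conversely, choose $\pi$ with $\rk M_\pi\leq\inv(T)$. Then $\rk N_{\sigma\pi}\leq 4m$, so at most $8m$ gaps of $\sigma$ are broken in $\pi$. Let $I$ be the set of $i$ for which the gap $a_ib_i$ is intact. For $i\in I$, equation~\eqref{eq:intact} gives
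\[
M_\pi(e_{a_i}+e_{b_i})=M_\sigma(e_{a_i}+e_{b_i})=f_i.
\]
Restrict the form $M_\pi$ to the space with basis $\{e_u:u\in U\}\cup\{e_{a_i}+e_{b_i}:i\in I\}$. Its matrix has the shape in~\eqref{eq:border}, where $H$ is the matrix of $T_0$ in the signed order induced by $\pi$, and $F$ has rows $f_i$ for $i\in I$. These rows span $K^\perp$, so $\inv(T)\geq\rk M_\pi\geq 2d+\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
For the upper bound, let $T$ be $k$-inversion-critical. Apply Lemma~\ref{lem:core} with $r=k$ and with $k-1$ in place of $k$. We obtain a core $S$ with $|S|\leq 2k(4k-1)+1\leq 8k^2$ such that $T[S]$ is not $(k-1)$-invertible. By criticality, $S=V(T)$.

For the lower bound we may assume that $t=\lfloor k/2\rfloor\geq 1$. Let $T_0$ have vertex set $U=C\cup U_0$, where $U_0$ spans a transitive tournament on $t$ vertices, $C$ is empty if $k$ is even and spans a directed triangle if $k$ is odd, and all edges between the two parts leave $C$. The subspace $K=\F_2^C$ has codimension $t$, and $\mu(T_0,K)=k-2t$.

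Choose a basis $z_1,\dots,z_t$ of $K^\perp=\F_2^{U_0}$ in which every vector has at least $t-1$ non-zero entries. For instance, take the all-ones vector and $t-1$ of the vectors having exactly one zero. Let $h_1,\dots,h_t\in\F_2^{U_0}$ be the dual basis, so that $h_i\cdot z_j=1$ if and only if $i=j$. Let $f_1,\dots,f_L$ consist of $8|U|+1$ copies of each $h_j$, and let $T=T_0(f_1,\dots,f_L)$. By Lemma~\ref{lem:mask}, $\inv(T)=k$. Take a minimal set $S$ with $\inv(T[S])=k$, so that $T[S]$ is $k$-inversion-critical. We will show that for each $j$ the set
\[
S_j=\{b_i\in S:f_i=h_j\}
\]
has at least $t/2$ elements. As these sets are disjoint, this gives $|S|\geq t^2/2$.

Suppose instead that $2|S_j|\leq t-1$. Let $R=S\setminus U$ and define a signed order $\pi$ of $U_0\cup R$ as follows. Keep $R$ in its transitive order, with sign $0$. Put one vertex from the support of $z_j$ immediately before, and one immediately after, each member of $S_j$, using distinct vertices throughout. Put the rest of $U_0$ at the start, and give all of $U_0$ sign $1$.

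For $w\in R$, write $f(w)=f_i$ if $w=b_i$ and $f(w)=0$ if $w=a_i$. The row of $M_\pi$ indexed by $w$ is $f(w)$ plus the indicator vector of the vertices of $U_0$ following $w$. Now $f(w)\cdot z_j=1$ exactly when $w\in S_j$, and this is also exactly when an odd number of vertices in the support of $z_j$ follow $w$. Hence all rows indexed by $R$ lie in $\F_2^{U_0}$ and are orthogonal to $z_j$. It follows that $\rk M_\pi\leq t+(t-1)$, so $\inv(T[U_0\cup R])\leq 2t-1$ by Theorem~\ref{thm:lempel}. No edge enters $C$ from outside, so a further $k-2t$ inversions deal with $C$. Thus $\inv(T[S])\leq k-1$, a contradiction.
\end{proof}

\section{Hardness}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. We reduce from 3-colouring graphs of maximum degree at most $4$. This problem is NP-complete~\cite{GJS} and, under ETH, cannot be solved in time $2^{o(\nu)}$ on $\nu$-vertex graphs (see~\cite{IPZ,Cygan}). To obtain a tight bound we must encode such a graph in a tournament with only $O(\nu/\log\nu)$ vertices. We pass through the following problem.

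\begin{definition}
A \emph{list system} consists of non-empty lists $\Lambda_1,\dots,\Lambda_p\subseteq\F_2^q$, a set $W$ of unknowns, each assigned one of these lists, and a family of equations of the form $\sum_{w\in A}x_w=0$ with $A\subseteq W$. A \emph{solution} gives each unknown $w$ a value $x_w$ from its list so that all the equations hold. The \emph{size} of the system is $|W|+\sum_i|\Lambda_i|$.
\end{definition}

It is important that a list shared by many unknowns contributes to the size only once, and that the equations do not contribute at all.

\begin{lemma}\label{lem:colour}
Given a graph $G$ with $\nu\geq 2^{40}$ vertices and maximum degree at most $4$, we can construct in polynomial time a list system of size $O(\nu/\log\nu)$ which has a solution if and only if $G$ is $3$-colourable.
\end{lemma}

\begin{lemma}\label{lem:encode}
Given a list system of size $s$, we can construct in polynomial time a tournament $T$ with $O(s)$ vertices and an integer $k\leq|V(T)|$ such that the system has a solution if and only if $\inv(T)\leq k$.
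\end{lemma}

We first deduce the theorem, and then prove the two lemmas in turn.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is in NP, since by Observation~\ref{obs:rep} and Theorem~\ref{thm:lempel} a signed order serves as a certificate. The two lemmas give a polynomial-time reduction from 3-colouring $\nu$-vertex graphs of maximum degree at most $4$ to instances with $k\leq n=O(\nu/\log\nu)$. This proves NP-hardness. Since $k\log k\leq n\log n=O(\nu)$, an algorithm with either of the stated running times would decide 3-colourability of these graphs in time $2^{o(\nu)}$, contrary to ETH.
\end{proof}

\subsection{From colourings to list systems}

We will store the colours of about $\log\nu$ vertices in each unknown, as is usual in lower bounds of this kind~\cite{LMS,Cygan}, and check about $\log\nu$ edges with each equation. The difficulty is that such an equation involves about $\log^2\nu$ stored colours, while short lists leave room for only $O(\log\nu)$ coordinates. We arrange for the unwanted colours to collide with one another while missing the wanted ones. A similar principle appears in the coded caching scheme of Maddah-Ali and Niesen~\cite{MN}.

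\begin{proof}[Proof of Lemma~\ref{lem:colour}]
Let $b=\lfloor(\log\nu)/40\rfloor$. Greedily find a proper colouring $\kappa\colon V(G)\to[5]$, and always write an edge as $uv$ with $\kappa(u)<\kappa(v)$. We will give each vertex $v$ a \emph{label} $(a_v,s_v)\in\Z_b\times\F_2^{\Z_b}$, and we write $t_v=s_v+e_{a_v}$. The labels determine a \emph{class} and an \emph{index} for each vertex and edge:
\begin{itemize}
\item a vertex $v$ has class $(\kappa(v),s_v)$ and index $a_v$;
\item an edge $uv$ has class $(\kappa(u),\kappa(v),t_u,t_v,a_v-a_u)$ and index $a_u$.
\end{itemize}
The number of possible classes is at most $5\cdot 2^b+10b4^b\leq 2^{10b}\leq\nu^{1/4}$. A \emph{group} is a non-empty set of vertices, or of edges, having the same class and distinct indices.

\begin{claim}
In polynomial time we can choose labels and partition $V(G)\cup E(G)$ into $O(\nu/\log\nu)$ groups.
\end{claim}

\begin{proof}
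Let $Y_{c,a}$ be the number of vertices or edges with class $c$ and index $a$. The members of class $c$ can be split into $\max_a Y_{c,a}$ groups.

Suppose first that the labels are independent and uniformly random. The index of each vertex or edge is then uniform and independent of its class. Thus $\E Y_{c,a}=\eta_c/b$, where $\eta_c$ is the expected size of class $c$, and $\sum_c\eta_c\leq 3\nu$. Each $Y_{c,a}$ is a sum of indicator variables, each independent of all but at most six of the others, so its variance is at most $7\E Y_{c,a}$. Therefore
\[
\Phi=\sum_{c,a}(Y_{c,a}-\eta_c/b)^2
\]
has expectation at most $21\nu$.

On expanding the squares, $\Phi$ becomes a sum of polynomially many terms, each depending on at most four labels, and each label takes at most $\nu$ values. The method of conditional expectations therefore finds labels with $\Phi\leq 21\nu$ in polynomial time. For these labels,
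\[
\sum_c\max_a Y_{c,a}\leq\sum_c\Big(\frac{\eta_c}{b}+\sqrt{\Phi}\Big)\leq\frac{3\nu}{b}+\sqrt{21}\,\nu^{3/4}=O(\nu/\log\nu).\qedhere
\]
\end{proof}

Fix such labels and groups, and let $B(v)$ be the group containing the vertex $v$. The values of our unknowns will be functions from $\Omega=[5]\times\Z_b\times\F_2$ to $\F_2^2$, so $q=20b$. Define the \emph{position} of $v$ to be
\[
p(v)=(\kappa(v),a_v,s_v(a_v))\in\Omega.
\]
For each vertex group $B$ take an unknown $x_B$. Its list consists of the functions whose support is exactly $\{p(v):v\in B\}$. For each edge group $D$ take an unknown $y_D$. Its list consists of the functions $y$ with $y(p(u))\neq y(p(v))$ for all $uv\in D$, and is non-empty because these positions are all distinct. For each $D$ we impose the equation
\begin{equation}\label{eq:batch}
y_D=\sum_{uv\in D}\big(x_{B(u)}+x_{B(v)}\big).
\end{equation}

The position of a vertex is determined by its class and index. The same is true of the positions of the two ends of an edge, because $s_v(a_v)=t_v(a_v)+1$. So the list of a group depends only on its class and the set of indices of its members. There are thus at most $2^{11b}$ different lists, with at most $2^{31b}\leq\nu^{31/40}$ entries in total, and the system has size $O(\nu/\log\nu)$.

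The vertices in a group have distinct positions. Hence choosing all the $x_B$ from their lists is the same as choosing a map $\chi\colon V(G)\to\F_2^2\setminus\{0\}$, where $\chi(v)=x_{B(v)}(p(v))$. Given such a choice, define $y_D$ by~\eqref{eq:batch}. We claim that
\[
y_D(p(u))=\chi(u)\quad\text{and}\quad y_D(p(v))=\chi(v)\qquad\text{for all }uv\in D.
\]
Indeed, for any vertex $w$, the function $x_{B(w)}$ is supported on positions of the form $(\kappa(w),a,s_w(a))$. If $u'v'\in D$, then $\kappa(v')\neq\kappa(u)$, so $x_{B(v')}$ vanishes at $p(u)$. If moreover $u'v'\neq uv$, then $a_{u'}\neq a_u$ and $t_{u'}=t_u$, so
\[
s_{u'}(a_u)=t_{u'}(a_u)=t_u(a_u)\neq s_u(a_u),
\]
and $x_{B(u')}$ also vanishes at $p(u)$. This proves the first equality. The second is proved in the same way, since $a_v-a_u$ is constant on $D$ and so the values $a_v$ are also distinct.

It follows that every $y_D$ belongs to its list if and only if $\chi$ is a proper colouring of $G$.
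\end{proof}

\subsection{From list systems to tournaments}

An \emph{order system} consists of a signed order $\sigma$ of a set $V$ with all signs $0$ and, for $j=1,2,3$, subspaces $X_j,Y_j\subseteq\F_2^V$ and a $V\times V$ matrix $D_j$. A \emph{solution} is a signed order $\pi$ which, for each $j$, satisfies
\begin{equation}\label{eq:order}
x\tr(N_{\sigma\pi}+D_j)y=0\quad\text{for all }x\in X_j\text{ and }y\in Y_j.
\end{equation}
We refer to~\eqref{eq:order} as \emph{condition $j$}. We first express a list system in this form, and then merge the three conditions into one to which Lemma~\ref{lem:mask} applies.

\begin{lemma}\label{lem:order}
Given a list system of size $s$, we can construct in polynomial time an order system with $|V|=s+1$ which has a solution if and only if the list system does.
\end{lemma}

\begin{proof}
Write out the lists one after another as $\lambda_1,\dots,\lambda_P$, and put $\lambda_0=\lambda_{P+1}=0$. Let $V=W\cup R$, where $R=\{r_1,\dots,r_{P+1}\}$ is a set of \emph{separators}. Let $\sigma$ list $W$ first and then $r_1,\dots,r_{P+1}$.

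Take $X_1=Y_1=\F_2^R$ and $D_1=0$. Condition~1 says that the separators keep their order and signs in $\pi$. Assume that this holds, and for $w\in W$ let $h(w)$ be the number of separators preceding $w$ in $\pi$. Then $N_{\sigma\pi}(w,r_h)=1$ if and only if $h\leq h(w)$.

Let $R_0$ consist of $r_{P+1}$ and those $r_h$ for which a list begins at index $h$. Take $X_2=\F_2^W$ and $Y_2=\F_2^{R_0}$. If the list of $w$ occupies the indices $i,\dots,i'$, set $D_2(w,r_h)=1$ for $h\leq i$, and let all other entries of $D_2$ be zero. As $r_i$ and $r_{i'+1}$ are consecutive members of $R_0$, condition~2 says that $i\leq h(w)\leq i'$ for each $w$.

Finally, let $H$ be the $V\times q$ matrix whose row $r_h$ is $\lambda_{h-1}+\lambda_h$, and whose other rows are zero. By telescoping, row $w$ of $N_{\sigma\pi}H$ is $\lambda_{h(w)}$. Let $X_3$ be spanned by the indicator vectors of the sets $A\subseteq W$ defining the equations, let $Y_3$ be the column space of $H$, and let $D_3=0$. Condition~3 says that the values $x_w=\lambda_{h(w)}$ satisfy all the equations. Since the numbers $h(w)$ can be prescribed arbitrarily, the lemma follows.
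\end{proof}

\begin{lemma}\label{lem:merge}
Given an order system on $V$, we can construct in polynomial time a tournament $T_0$ on a set $U$ of size $O(|V|)$ and a subspace $K\subseteq\F_2^U$, whose vectors all vanish at some fixed vertex, such that the system has a solution if and only if $\mu(T_0,K)=0$.
\end{lemma}

\begin{proof}
We take a constant number of copies of $V$ and force them all to be ordered in the same way. The copies are indexed by a set $Z$ consisting of the $153$ edges of the complete graph on $[18]$ and one extra element $*$.

For $i\in[18]$, let $\alpha_i\in\F_2^Z$ be the indicator vector of $*$ together with the $17$ edges at $i$. Split $[18]$ into three sets of size six, and in the $j$th set choose two $4$-cycles with exactly one common edge. Let $\gamma_j,\gamma_j'\in\F_2^Z$ be the indicator vectors of their edge sets. Then
\begin{equation}\label{eq:gram}
\gamma_j\cdot\gamma_j'=1\quad\text{for }j=1,2,3,
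\end{equation}
and all other dot products among the vectors $\alpha_i,\gamma_j,\gamma_j'$ are zero, including the product of each with itself. Define the \emph{profile} of $z\in Z$ to be $(\alpha_1(z),\dots,\alpha_{18}(z))$. The profiles are non-zero and pairwise distinct.

Let $U$ consist of $Z\times V$, a set of $|Z|+1$ \emph{markers}, and one further vertex $u_0$. Define a signed order $\hat\sigma$ of $U$, with all signs $0$, by putting the markers in a row, placing one copy $\{z\}\times V$ ordered by $\sigma$ between each two consecutive markers, and putting $u_0$ last. Let $K$ be spanned by
\begin{itemize}
\item the vectors $e_p$, where $p$ is a marker;
\item the vectors $\alpha_i\otimes x$, where $i\in[18]$ and $x\in\F_2^V$;
\item the vectors $\gamma_j\otimes x$ and $\gamma_j'\otimes y$, where $j\in[3]$, $x\in X_j$, and $y\in Y_j$.
\end{itemize}
All of these vanish at $u_0$. Let
\[
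Q=\sum_{j=1}^3\Big((\gamma_j'\gamma_j\tr)\otimes D_j+(\gamma_j{\gamma_j'}\tr)\otimes D_j\tr\Big),
\]
extended by zeros to a $U\times U$ matrix. It is symmetric with zero diagonal, so there is a tournament $T_0$ with $M_{\hat\sigma}(T_0)=Q$. By~\eqref{eq:gram},
\[
(\gamma_j\otimes x)\tr Q(\gamma_j'\otimes y)=x\tr D_jy,
\]
and $Q$ vanishes on all other unordered pairs of the spanning vectors above. Note that $\mu(T_0,K)=0$ if and only if there is a signed order $\hat\pi$ of $U$ such that $\hat N=N_{\hat\sigma\hat\pi}$ satisfies $\hat N|_K=Q|_K$.

Suppose that $\pi$ solves the order system. Obtain $\hat\pi$ from $\hat\sigma$ by giving every copy of $V$ the order and signs of $\pi$. The rows of $\hat N$ indexed by markers are zero, and
\begin{equation}\label{eq:tensor}
(\xi\otimes x)\tr\hat N(\xi'\otimes y)=(\xi\cdot\xi')\,x\tr N_{\sigma\pi}y
\end{equation}
for all $\xi,\xi'\in\F_2^Z$ and $x,y\in\F_2^V$. By~\eqref{eq:order} and~\eqref{eq:gram}, we have $\hat N|_K=Q|_K$.

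Conversely, suppose that $\hat N|_K=Q|_K$. Then $\hat N$ vanishes on pairs of markers, so the markers keep their order in $\hat\pi$. Fix $v\in V$ and $z\in Z$, and let $p$ and $p'$ be the markers surrounding $\{z\}\times V$ in $\hat\sigma$. For every $i$ we have
\[
(e_p+e_{p'})\tr\hat N(\alpha_i\otimes e_v)=0.
\]
Together, these equations say that the profile of $z$ is the sum of the profiles of those $z'$ for which $(z',v)$ lies between $p$ and $p'$ in $\hat\pi$. As profiles are non-zero, each of the $|Z|$ intervals between consecutive markers contains at least one of the $|Z|$ copies of $v$, and hence exactly one. As profiles are distinct, the copy between $p$ and $p'$ is $(z,v)$.

So every vertex of $Z\times V$ stays in its original interval. The restriction of $\hat N$ to $Z\times V$ is therefore block diagonal, with blocks $N_z=N_{\sigma\pi_z}$, where $\pi_z$ is the signed order that $\hat\pi$ induces on the copy $\{z\}\times V$. For distinct $i,i'\in[18]$, the supports of $\alpha_i$ and $\alpha_{i'}$ meet exactly in $*$ and the edge $ii'$. Thus
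\[
0=(\alpha_i\otimes x)\tr\hat N(\alpha_{i'}\otimes y)=x\tr(N_{ii'}+N_*)y\quad\text{for all }x,y\in\F_2^V,
\]
and all the blocks equal $N_*$. Hence~\eqref{eq:tensor} holds with $\pi=\pi_*$. Taking $\xi=\gamma_j$ and $\xi'=\gamma_j'$, with $x\in X_j$ and $y\in Y_j$, shows that $\pi_*$ satisfies condition $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
Apply Lemmas~\ref{lem:order} and~\ref{lem:merge} to obtain $T_0$ and $K$. Let $m=|U|=O(s)$ and let $d\leq m$ be the codimension of $K$.

Justesen~\cite{Justesen} constructed, in polynomial time, binary linear codes whose rates and relative distances are bounded below by a positive constant, and whose successive lengths have bounded ratios. Taking a subcode of one of these, we obtain a $d\times L$ generator matrix of a code with minimum distance greater than $8m$, where $L=O(m)$. Its columns span $\F_2^d$ even after any $8m$ of them are deleted, since otherwise some non-zero codeword would be supported on the deleted columns.

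Identify $\F_2^d$ with $K^\perp$, call these columns $f_1,\dots,f_L$, and let $T=T_0(f_1,\dots,f_L)$ and $k=2d$. Then $T$ has $m+2L=O(s)$ vertices, and $k\leq|V(T)|$. By Lemma~\ref{lem:mask}, $\inv(T)\leq k$ if and only if $\mu(T_0,K)=0$, which holds if and only if the list system has a solution.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that \TI{} is NP-complete, that under ETH its optimal dependence on $k$ is $2^{\Theta(k\log k)}$, and that $m_k=\Theta(k^2)$. We finish with two questions suggested by the proofs.

Lemma~\ref{lem:core} reduces an instance to $O(k^2)$ vertices in polynomial time, provided that a decycling family of size $O(k)$ is supplied. A positive answer to the following question would therefore give \TI{} a kernel with $O(k^2)$ vertices.

\begin{question}
Can a decycling family of size $O(\inv(T))$ be found in polynomial time?
\end{question}

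The constants in the two bounds of Theorem~\ref{thm:critical} differ asymptotically by a factor of $64$, and we have not tried to optimise either of them.

\begin{question}
Does $m_k/k^2$ converge, and if so, to what limit?
\end{question}

\end{document}
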